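\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chat}{\widehat{c}}
\newcommand{\cuts}{\mathcal C}
\newcommand{\parts}{\mathcal P}

\begin{document}

\title{A $1.514$-Approximation for Minimum-Cost Connected $T$-Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{minimum-cost connected $T$-join} problem, also known as the
$T$-tour problem, the input is an undirected graph with nonnegative edge
costs and a set $T$ of nodes. The task is to find a cheapest connected
spanning multigraph, built from the given edges, whose set of odd-degree
nodes is $T$. Cheriyan, Friggstad, and Gao gave an approximation guarantee of
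$\frac{13}{8}$. Seb\H{o} improved this to $\frac85$, and Traub to
$\frac{11}{7}\approx1.5714$.

We give a deterministic polynomial-time algorithm with an approximation
guarantee of $1.514$ for every $T$. We also lower the upper bound on the
integrality ratio of the standard LP relaxation from $\frac{11}{7}$ to
$\frac{26}{17}\approx1.5294$, a bound that Seb\H{o} and van~Zuylen had proved
for the $s,t$~path TSP. Both results rest on a greedily constructed
correction vector that allows edges to be deleted from an arbitrary spanning
tree. To reach $1.514$, we choose the tree by local search inside the
ellipsoid method.
\end{abstract}

\section{Introduction}

The Traveling Salesman Problem (TSP) and the $s,t$~path TSP both ask for a
cheap connected multigraph with prescribed degree parities. This paper is
about the problem in which the parities are arbitrary.

Let $G=(V,E)$ be a connected undirected graph with edge costs $c_e\ge0$, and
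let $T\subseteq V$ have even size. A multiset $F$ of edges is a
\emph{$T$-join} if $T$ is the set of odd-degree nodes of $(V,F)$. It is a
\emph{connected $T$-join} if, in addition, $(V,F)$ is connected. We write
$\OPT$ for the minimum cost of a connected $T$-join. Taking $T=\emptyset$
gives the TSP, and taking $T=\{s,t\}$ gives the $s,t$~path TSP.

Christofides' algorithm \cite{christofides} has an approximation guarantee of
$\frac32$ for the TSP, and Hoogeveen \cite{hoogeveen} showed that its
guarantee for paths is $\frac53$. An, Kleinberg, and Shmoys \cite{AKS}
obtained $\frac{1+\sqrt5}{2}$ for paths by drawing the spanning tree from an
LP solution. Cheriyan, Friggstad, and Gao \cite{CFG} carried this method over
to arbitrary $T$, with a guarantee of $\frac{13}{8}$, and Seb\H{o}
\cite{sebo} sharpened the analysis to $\frac85$. The best previous guarantee
that we know of for arbitrary $T$ is $\frac{11}{7}$, due to Traub
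\cite{traub}. It holds relative to the standard LP relaxation, and it is also
the best previous bound on the integrality ratio.

More is known in special cases. Seb\H{o} and Vygen \cite{SV} achieve
$\frac32$ when all edges have unit cost. For paths, Gottschalk and Vygen
\cite{GV} found a structured decomposition of the LP solution into trees.
Seb\H{o} and van~Zuylen \cite{SvZ} combined it with edge deletion to bound
the integrality ratio by $\frac{26}{17}$, and this was later refined to
$1.5273$ \cite{TVgap,zhong}. The decomposition need not exist when $|T|\ge4$,
see \cite{GV}. Dynamic programming gives guarantees of $\frac32+\eps$
\cite{TV} and $\frac32$ \cite{zenklusen} for paths. It also gives a reduction
to the TSP \cite{TVZ}, and hence, by \cite{KKO}, a guarantee slightly below
$\frac32$. These dynamic programs extend to constant $|T|$ \cite{NZ,TVZ}, but
their running times are not polynomial for general $T$.

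We prove two results for arbitrary $T$ and arbitrary nonnegative costs. In
Section~\ref{sec:lp}, we round any solution of the LP relaxation at a loss of
a factor $\frac{26}{17}$ (Theorem~\ref{thm:lp}). In Section~\ref{sec:improve},
we prove our main result, an approximation guarantee of $1.514$ relative to
$\OPT$ (Theorem~\ref{thm:main}).

Both algorithms follow the plan of Seb\H{o} and van~Zuylen. They choose a
spanning tree, delete some of its edges, repair the parities by a $D$-join,
where $D$ is the set of nodes of wrong degree, and restore connectivity with
doubled edges.

\subsection{New Contributions on Correction Vectors and Trees}

We now explain what is borrowed and what is new.

Let $x$ be an LP solution and let $J$ be a spanning tree. As in
\cite{AKS,CFG}, the $D$-join is bounded by a fractional $D$-join made of a
multiple of $x$, a multiple of the tree, and a correction vector $z$ for the
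cuts of small $x$-value. If $J$ has only one edge in such a cut, then
Seb\H{o} and van~Zuylen \cite{SvZ} delete that edge, since the $D$-join must
then cross the cut anyway. We use their rule for reconnection and their bound
on the reconnection cost caused by $x$; Traub \cite{traub} extended both to
general $T$. The obstacle, as she points out, is the reconnection cost caused
by the correction vector. For paths, it is controlled by the decomposition of
\cite{GV}. Traub avoids it by correcting only with edges of $J$ in her
analysis of deletion.

Our first contribution is a correction vector that removes this obstacle. We
correct each cut on its cheapest edge, an idea that appears in work of Gao
\cite{gao} and Vygen \cite{vygen} on paths. The new point is to process the
edges \emph{from the most expensive to the cheapest}, and to add only what is
still missing. Each edge $e$ in the support of $z$ then has a cut $C_e$ of
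its own that is corrected with no excess. We delete tree edges only in these
cuts. The vector $z$ does not depend on $J$, and every tree earns an explicit
bonus for each cut $C_e$ that it crosses exactly once. One minimum spanning
tree computation now gives $\frac{26}{17}$.

Our second contribution is a way to collect more of the bonus. If
$x(C_e)=2-t$, then the usual averaging argument collects a fraction $t$ of
the bonus of $C_e$. We raise this fraction to $(1+t)^2/4$. We use the fact
that an optimal solution crosses $C_e$ either once or at least three times.
The dynamic programs of \cite{TV,zenklusen} use the same fact, but we exploit
it by exchanging one tree edge at a time, so the size of $T$ plays no role. A
locally optimal tree either collects enough bonus or yields a linear
inequality that separates $x$ from an optimal solution. The general tools
here are known. Local search over matroid bases with an auxiliary potential
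is used, for example, by Filmus and Ward \cite{FW}, and the ``round-or-cut''
use of the ellipsoid method goes back to Carr et al.\ \cite{CFLP}.

\section{Preliminaries}\label{sec:prelims}

Let $n=|V|\ge2$ and $m=|E|$. The costs are rational, and we scale them to be
integers. The incidence vector of an edge set $F$ is $\chi(F)$. For vectors
$a,x\in\mathbb R^E$, we write $x(F)=\sum_{e\in F}x_e$, counting
multiplicities if $F$ is a multiset, and $a(x)=\sum_{e\in E}a_ex_e$.

For $U\subseteq V$, let $\delta(U)$ be the set of edges with exactly one end
in $U$, and let $\delta_F(U)$ be the multiset of such edges in $F$. A
\emph{cut} is a set $\delta(U)$ with $\emptyset\ne U\subsetneq V$. The set
$U$ and its cut are \emph{$T$-odd} or \emph{$T$-even} according to the parity
of $|U\cap T|$. For a partition $\parts$ of $V$ into nonempty sets,
$\delta(\parts)$ is the set of edges joining different parts.

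The \emph{fundamental cut} of an edge $\ell$ of a spanning tree $J$ is the
cut between the two components of $J-\ell$. It is the only cut $C$ with
$J\cap C=\{\ell\}$. It contains an edge $f$ if and only if $\ell$ lies on the
path of $J$ between the ends of $f$.

A node has the \emph{wrong degree} in $F$ if it is in $T$ and has even
degree, or is outside $T$ and has odd degree.

\begin{lemma}\label{lem:parity}
Let $F$ be a multiset of edges, and let $D$ be its set of wrong-degree nodes.
For every $U\subseteq V$,
\[ |U\cap D|\equiv|U\cap T|+|\delta_F(U)|\pmod 2. \]
In particular, $|D|$ is even, and a $T$-join has an odd number of edges in a
cut if and only if the cut is $T$-odd.
\end{lemma}
\begin{proof}
By the definition of $D$, we have
$|U\cap D|\equiv|U\cap T|+\sum_{v\in U}\deg_F(v)$. The sum counts the edges
inside $U$ twice and the edges of $\delta_F(U)$ once. For the last two
statements, take $U=V$ and $D=\emptyset$, respectively.
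\end{proof}

The next two results are needed only in Section~\ref{sec:improve}. A
\emph{metric graph} is a complete graph whose costs obey the triangle
inequality.

\begin{proposition}[Cheriyan, Friggstad, and Gao {\cite[Section~2.1]{CFG}}]
\label{prop:tree}
If $G$ is a metric graph and $T\ne\emptyset$, then some minimum-cost
connected $T$-join is a spanning tree.
\end{proposition}

\begin{fact}[Brualdi \cite{brualdi}]\label{fact:exchange}
For any spanning trees $J$ and $H$, there is a bijection
$\sigma:J\setminus H\to H\setminus J$ such that $J-g+\sigma(g)$ is a spanning
tree for each $g\in J\setminus H$.
\end{fact}

\subsection{An LP Relaxation}

We use the relaxation in the form given in \cite{traub}.
\[
\begin{array}{rrcll}
\textbf{(L.P.1)}\quad\text{minimize:} & c(x)\\
\text{subject to:} & x(\delta(\parts)) &\ge& |\parts|-1
   & \text{for all partitions $\parts$ of $V$}\\
 & x(C) &\ge& 2 & \text{for all $T$-even cuts $C$}\\
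 & x &\ge& 0
\end{array}
\]
By Lemma~\ref{lem:parity}, the multiplicity vector of any connected $T$-join
is feasible. The relaxation in \cite{CFG} requires $x$ to lie in the spanning
tree polytope. Its feasible solutions are feasible for (L.P.1), so our
LP-relative bound applies to it as well. The constraints of (L.P.1) can be
separated in polynomial time; see \cite{schrijver} for the partition
inequalities and \cite{BC} for the $T$-even cuts. Hence (L.P.1) can be solved
in polynomial time. Partitions with two parts show that $x(C)\ge1$ for every
cut $C$.

\begin{fact}[see {\cite[Section~50.5]{schrijver}}]\label{fact:mst}
A feasible solution $x$ of (L.P.1) dominates a convex combination of
incidence vectors of spanning trees. Thus, for any weights $a\ge0$, a minimum
spanning tree has weight at most $a(x)$.
\end{fact}

For $D\subseteq V$ of even size, a \emph{fractional $D$-join} is a vector
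$y\ge0$ with $y(C)\ge1$ for every $D$-odd cut $C$.

\begin{fact}[Edmonds and Johnson \cite{EJ}]\label{fact:join}
For any weights $a\ge0$, a minimum-weight $D$-join can be found in polynomial
time, and its weight is at most $a(y)$ for every fractional $D$-join $y$.
\end{fact}

\section{A $\frac{26}{17}$-Approximation Algorithm}\label{sec:lp}

This section proves the bound on the integrality ratio. The lemmas are stated
for any feasible solution and any spanning tree, because the next section
uses them again.

\begin{theorem}\label{thm:lp}
Given a feasible solution $x$ of (L.P.1), one can find in polynomial time a
connected $T$-join of cost at most $\frac{26}{17}\,c(x)$. In particular, the
integrality ratio of (L.P.1) is at most $\frac{26}{17}$.
\end{theorem}

Throughout, $x$ is a rational feasible solution of (L.P.1), and $\beta>0$ and
$\gamma\ge0$ are rational constants with
\[ 2\beta+\gamma=1. \]

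\subsection{The Algorithm}\label{sec:algorithm}

We start by computing the correction vector described in the next lemma. Its
proof is in Section~\ref{sec:vector}.

\begin{lemma}\label{lem:correction}
One can compute in polynomial time a vector $z\in\mathbb R^E_{\ge0}$, with
support $B=\{e:z_e>0\}$, and pairwise distinct cuts $C_e$, $e\in B$, such
that:
\begin{enumerate}
\item $\beta x(C)+z(C)\ge1-2\gamma$ for every cut $C$;
\item $\beta x(C_e)+z(C_e)=1-2\gamma$ for every $e\in B$;
\item every $e\in B$ belongs to $C_e$ and is a cheapest edge of $C_e$;
\item $c(B)\le c(x)$.
\end{enumerate}
\end{lemma}

For $e\in B$, define
\[ t_e:=2-x(C_e)\qquad\text{and}\qquad b_e:=2(z_e+\gamma)\,c_e. \]
We call $b_e$ the \emph{bonus} of $e$. Parts 2 and 3 give
$z_e\le z(C_e)=1-2\gamma-\beta(2-t_e)=\beta t_e-\gamma$. Since $z_e>0$ and
$x(C_e)\ge1$, we get
\begin{equation}\label{eq:zt}
 0<z_e+\gamma\le\beta t_e\qquad\text{and}\qquad 0<t_e\le1 .
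\end{equation}
In particular, $x(C_e)<2$, so \emph{every cut $C_e$ is $T$-odd}.

Let $J$ be a spanning tree; we choose it in Section~\ref{sec:tree}. Put
\[ B_J:=\{e\in B:|J\cap C_e|=1\}. \]
For $e\in B_J$, let $\ell(e)$ be the edge of $J$ in $C_e$, and let
$w_e:=c_{\ell(e)}$. Part 3 gives $w_e\ge c_e$. The cut $C_e$ is the
fundamental cut of $\ell(e)$, so the edges $\ell(e)$ are distinct. For each
$f\in E$, let
\[
 P(f):=\{e\in B_J:f\in C_e\},\qquad
 \mu_f:=\max_{e\in P(f)}w_e,\qquad
 \chat_f:=c_f+2\Big(\sum_{e\in P(f)}w_e-\mu_f\Big),
\]
where $\mu_f=0$ if $P(f)$ is empty. Note that $\chat\ge c\ge0$. The modified
costs $\chat$ and the following steps are those of \cite{SvZ,traub},
restricted to the cuts $C_e$, $e\in B_J$.

\begin{enumerate}
\item Let $L:=\{\ell(e):e\in B_J\}$ and $F:=J\setminus L$. Let $D$ be the set
 of wrong-degree nodes of $F$.
\item Compute a $D$-join $M$ of minimum $\chat$-cost.
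\item Start with $R:=\emptyset$. For each $f\in M$ with $P(f)\ne\emptyset$,
 choose $e_f\in P(f)$ with $w_{e_f}=\mu_f$, and put $\ell(e)$ into $R$ for
 all $e\in P(f)-e_f$.
\item Return the multiset consisting of $F$, $M$, and two copies of $R$.
\end{enumerate}
We call the result the \emph{completion} of $J$.

\begin{lemma}\label{lem:feasible}
The completion of $J$ is a connected $T$-join of cost at most
$c(F)+\chat(M)$.
\end{lemma}
\begin{proof}
The join $M$ corrects the parities of $F$, and doubled edges do not affect
parities. The cost bound holds because $c(M)+2c(R)\le\chat(M)$.

For connectivity, it suffices to show that the completion connects the ends
of $\ell(e)$ for each $e\in B_J$. The cut $C_e$ is $T$-odd and contains no
edge of $F$, so it is $D$-odd by Lemma~\ref{lem:parity}. Hence some $f\in M$
lies in $C_e$, that is, $e\in P(f)$. If $e\ne e_f$, then $\ell(e)\in R$.
Otherwise, consider the path of $J$ between the ends of $f$. Its edges in $L$
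are exactly the edges $\ell(e')$ with $e'\in P(f)$. So it contains $\ell(e)$,
and all its other edges are in $F\cup R$. These edges and $f$ connect the
ends of $\ell(e)$.
\end{proof}

\subsection{Bounding the Cost by a Fractional $D$-Join}

To bound $\chat(M)$, we use the vector
\[ y:=\beta x+z+\gamma\,\chi(J)+\gamma\,\chi(L). \]

\begin{lemma}\label{lem:fractional}
The vector $y$ is a fractional $D$-join with $y(C_e)=1$ for all $e\in B_J$.
\end{lemma}
\begin{proof}
Let $C$ be a $D$-odd cut. If $C$ is $T$-even, then $x(C)\ge2$ and
$|J\cap C|\ge1$, so $y(C)\ge2\beta+\gamma=1$.

If $C$ is $T$-odd, then $|F\cap C|$ is even by Lemma~\ref{lem:parity}. Thus
$|J\cap C|+|L\cap C|=|F\cap C|+2|L\cap C|$ is even. It is also positive, so
it is at least $2$. Part~1 of Lemma~\ref{lem:correction} now gives
$y(C)\ge(1-2\gamma)+2\gamma=1$.

For $e\in B_J$ we have $J\cap C_e=L\cap C_e=\{\ell(e)\}$, so part~2 gives
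$y(C_e)=1$.
\end{proof}

\begin{lemma}\label{lem:cost}
For every spanning tree $J$, the completion of $J$ has cost at most
\[ (1+\gamma)\,c(J)-b(B_J)+\beta\,c(x)+c(z). \]
\end{lemma}
\begin{proof}
Let $W:=c(L)=\sum_{e\in B_J}w_e$. Since $y(C_e)=1$ for all $e\in B_J$,
\begin{equation}\label{eq:chat}
 \chat(y)=c(y)+2\sum_{e\in B_J}w_e\,y(C_e)-2\mu(y)=c(y)+2W-2\mu(y).
\end{equation}
We bound $\mu(y)=\sum_f\mu_fy_f$ from below, one term of $y$ at a time.

For $\theta\ge0$, let $B_\theta:=\{e\in B_J:w_e>\theta\}$. Deleting the edges
$\ell(e)$, $e\in B_\theta$, from $J$ leaves $|B_\theta|+1$ components. Let
$\parts_\theta$ be the partition of $V$ that they form. An edge $f$ is in
$\delta(\parts_\theta)$ if and only if the path of $J$ between its ends uses
a deleted edge, which means $\mu_f>\theta$. By the partition inequalities,
\[
 \mu(x)=\int_0^\infty x(\delta(\parts_\theta))\,d\theta
 \ \ge\ \int_0^\infty|B_\theta|\,d\theta=W .
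\]
Next, let $e\in B_J$. Both $e$ and $\ell(e)$ lie in $C_e$, so $\mu_e\ge w_e$
and $\mu_{\ell(e)}\ge w_e$. Therefore $\mu(z)\ge\sum_{e\in B_J}z_ew_e$ and
$\mu(J)\ge\mu(L)\ge W$. Altogether,
\begin{equation}\label{eq:mu}
 \mu(y)\ge(\beta+2\gamma)W+\sum_{e\in B_J}z_ew_e .
\end{equation}

By Lemmas~\ref{lem:feasible} and~\ref{lem:fractional} and
Fact~\ref{fact:join}, the completion costs at most $c(J)-W+\chat(y)$. We
substitute \eqref{eq:chat}, \eqref{eq:mu}, and
$c(y)=\beta c(x)+c(z)+\gamma c(J)+\gamma W$. The total coefficient of $W$ is
\[ -1+\gamma+2-2(\beta+2\gamma)=1-2\beta-3\gamma=-2\gamma . \]
So the cost is at most
\[ (1+\gamma)c(J)+\beta c(x)+c(z)-\sum_{e\in B_J}2(z_e+\gamma)w_e , \]
and the lemma follows from $w_e\ge c_e$.
\end{proof}

\subsection{Choosing the Tree}\label{sec:tree}

We need a cheap tree that collects enough of the bonus. The next lemma says
how much is enough.

\begin{lemma}\label{lem:ratio}
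Let $\eps\ge0$, and let $p:[0,1]\to\mathbb R$ satisfy
$\beta t\,(1-2p(t))\le\gamma$ for all $t\in[0,1]$. Suppose that the spanning
tree $J$ satisfies
\begin{equation}\label{eq:goodtree}
 (1+\gamma)\,c(J)-b(B_J)\ \le\ (1+\gamma+\eps)\,c(x)-\sum_{e\in B}p(t_e)\,b_e .
\end{equation}
Then the completion of $J$ has cost at most
$\big(\frac32+\frac\gamma2+\eps\big)\,c(x)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cost} and \eqref{eq:goodtree}, the cost is at most
\[
 (1+\beta+\gamma+\eps)\,c(x)
 +\sum_{e\in B}c_e\Big[(z_e+\gamma)\big(1-2p(t_e)\big)-\gamma\Big].
\]
No bracket is positive. This is clear if $1-2p(t_e)\le0$. Otherwise, by
\eqref{eq:zt}, the bracket is at most $\beta t_e(1-2p(t_e))-\gamma\le0$.
Finally, $1+\beta+\gamma=\frac32+\frac\gamma2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $J$ be a minimum spanning tree for the weights
$(1+\gamma)c+\sum_{e\in B}b_e\,\chi(C_e)$. The number $|J\cap C_e|-2$ equals
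$-1$ for $e\in B_J$ and is nonnegative for $e\in B\setminus B_J$. Using this
and then Fact~\ref{fact:mst}, we get
\begin{align*}
 (1+\gamma)c(J)-b(B_J)
 &\le(1+\gamma)c(J)+\sum_{e\in B}b_e\big(|J\cap C_e|-2\big)\\
 &\le(1+\gamma)c(x)+\sum_{e\in B}b_e\big(x(C_e)-2\big).
\end{align*}
This is \eqref{eq:goodtree} with $p(t)=t$ and $\eps=0$. Since
$t(1-2t)\le\frac18$, Lemma~\ref{lem:ratio} applies with $\beta=\frac8{17}$
and $\gamma=\frac1{17}$. The resulting factor is
$\frac32+\frac1{34}=\frac{26}{17}$.
\end{proof}

\subsection{The Greedy Correction Vector}\label{sec:vector}

\begin{proof}[Proof of Lemma~\ref{lem:correction}]
Number the edges $e_1,\dots,e_m$ in order of nondecreasing cost. Let
$\cuts_i$ be the family of cuts whose lowest-numbered edge is $e_i$. Every
cut belongs to exactly one of these families.

Start with $z=0$, and perform the following step for $i=m,m-1,\dots,1$. If
$\cuts_i\ne\emptyset$, find a cut $C\in\cuts_i$ that minimizes
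$\beta x(C)+z(C)$. If this minimum is less than $1-2\gamma$, then raise
$z_{e_i}$ until $\beta x(C)+z(C)=1-2\gamma$, and set $C_{e_i}:=C$.

All cuts in $\cuts_i$ contain $e_i$, so they all satisfy the inequality of
part~1 after step $i$. Later steps change $z$ only on edges $e_j$ with $j<i$,
and no cut in $\cuts_i$ contains such an edge. This proves parts 1 and~2. The
cuts $C_e$ come from different families, so they are distinct, and part~3
holds by the numbering.

If $e_i\in B$, then the cut $C_{e_i}$ shows that $e_1,\dots,e_{i-1}$ do not
connect the ends of $e_i$. So Kruskal's algorithm, run in this order, selects
$e_i$. Thus $B$ is contained in a minimum spanning tree, and part~4 follows
from Fact~\ref{fact:mst}.

To implement step $i$, contract $e_1,\dots,e_{i-1}$. If this identifies the
ends of $e_i$, then $\cuts_i$ is empty. Otherwise, $\cuts_i$ consists of the
cuts of the contracted graph that separate these two ends, and one minimum
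cut computation with capacities $\beta x+z$ finds $C$. Every entry of $z$
lies in $[0,1]$ and is a multiple of $1/N$, where $N$ is a common denominator
of $\gamma$ and the entries of $\beta x$. So all numbers have polynomial
size.
\end{proof}

\section{An Improved Approximation by Local Search}\label{sec:improve}

We now compare with $\OPT$ instead of the LP value, and prove the main
result.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, for every instance,
finds a connected $T$-join of cost at most $1.514\cdot\OPT$.
\end{theorem}

We may replace $G$ by the complete graph on $V$ with shortest-path distances
as costs. Indeed, replacing an edge by a shortest path preserves cost,
parities, and connectivity. If $T=\emptyset$, then Christofides' algorithm
suffices. So we assume that $G$ is metric and $T\ne\emptyset$. By
Proposition~\ref{prop:tree}, some optimal solution is a spanning tree.

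We fix the constants
\[ \beta:=0.4862,\qquad\gamma:=0.0276,\qquad\eps:=0.0002 . \]
They satisfy $2\beta+\gamma=1$ and $\frac32+\frac\gamma2+\eps=1.514$. The
core of the proof is the next lemma.

\begin{lemma}\label{lem:roundorcut}
Given a rational feasible solution $x$ of (L.P.1), one can find in polynomial
time either
\begin{itemize}
\item[(i)] a connected $T$-join of cost at most $1.514\cdot c(x)$, or
\item[(ii)] a vector $d\in\mathbb R^E_{\ge0}$ and a number $d_0$ such that
 $d(x)<d_0$, whereas $d(H)\ge d_0$ for every spanning tree $H$ that is a
 $T$-join.
\end{itemize}
\end{lemma}

Theorem~\ref{thm:main} follows by using this lemma as a separation routine in
the ellipsoid method. That argument is standard, and we give it in
Appendix~\ref{sec:ellipsoid}.

\subsection{The Algorithm}

Compute $z$, $B$, and the cuts $C_e$ from $x$ by Lemma~\ref{lem:correction},
and define $t_e$ and $b_e$ as before. Define edge weights $a$ and a potential
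$\Phi$ on spanning trees by
\[
 a:=(1+\gamma)\,c+\sum_{e\in B}\frac{1+t_e}{4}\,b_e\,\chi(C_e),
 \qquad
 \Phi(J):=a(J)-\frac12\,b(B_J).
\]
Start with a minimum spanning tree $J_0$ for the weights $a$. As long as
exchanging one edge of the current tree for another edge gives a spanning
tree and lowers $\Phi$ by more than $\eps\,c(x)/n$, make such an exchange.
Let $J$ be the final tree, and put $s_e:=|J\cap C_e|$ for $e\in B$.

Define the affine functions
\[
 \psi_1(h):=h-1,\qquad \psi_2(h):=\frac{h-3}{2},\qquad
 \psi_s(h):=0\quad\text{for }s\ge3,
\]
and consider the following inequality in the variable $u\in\mathbb R^E$:
\begin{equation}\label{eq:cut}
 a(u)+\frac12\sum_{e\in B}b_e\,\psi_{s_e}\big(u(C_e)\big)
 \ \ge\ a(J)-\eps\,c(x).
\end{equation}
Everything except $u$ is fixed here, so \eqref{eq:cut} has the form
$d(u)\ge d_0$ with $d\ge0$. If $u=x$ satisfies \eqref{eq:cut}, we return the
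completion of $J$. Otherwise, we return $d$ and $d_0$.

\begin{lemma}\label{lem:time}
The local search makes at most $n/(2\eps)$ exchanges.
\end{lemma}
\begin{proof}
By \eqref{eq:zt}, $b_e\le2\beta t_ec_e\le c_e$. So part~4 of
Lemma~\ref{lem:correction} gives $b(B)\le c(x)$. The potential starts at no
more than $a(J_0)$, and it is never less than $a(J_0)-\frac12c(x)$. If
$c(x)=0$, no exchange is made. Otherwise, each exchange lowers the potential
by more than $\eps\,c(x)/n$.
\end{proof}

\subsection{Validity of the Inequality}

\begin{lemma}\label{lem:valid}
If a spanning tree $H$ is a $T$-join, then $u=\chi(H)$ satisfies
\eqref{eq:cut}.
\end{lemma}
\begin{proof}
Take $\sigma$ from Fact~\ref{fact:exchange}, and let $J_g:=J-g+\sigma(g)$ for
$g\in J\setminus H$. There are fewer than $n$ of these trees, and each has
$\Phi(J_g)-\Phi(J)\ge-\eps\,c(x)/n$. Since $\sigma$ is a bijection, summing
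over $g$ gives
\begin{equation}\label{eq:sum}
 a(H)-a(J)+\frac12\sum_{e\in B}b_eN_e\ \ge\ -\eps\,c(x),
\end{equation}
where
\[
 N_e:=\big|\{g: e\in B_J\setminus B_{J_g}\}\big|
     -\big|\{g: e\in B_{J_g}\setminus B_J\}\big| .
\]
Fix $e\in B$ and let $h:=|H\cap C_e|$. In view of \eqref{eq:sum}, it suffices
to show that $N_e\le\psi_{s_e}(h)$.

The cut $C_e$ is $T$-odd, so $h$ is odd by Lemma~\ref{lem:parity}. Let
$\Delta_g:=|J_g\cap C_e|-s_e$. Each $\Delta_g$ lies in $\{-1,0,1\}$, and
$\sum_g\Delta_g=h-s_e$. There are three cases.

Suppose that $s_e=1$. Every spanning tree meets $C_e$, so no $\Delta_g$ is
negative. Then $N_e$ is the number of edges $g$ with $\Delta_g=1$, and this
number is $h-1=\psi_1(h)$.

Suppose that $s_e=2$. Then $-N_e$ is the number of edges $g$ with
$\Delta_g=-1$. If $h=1$, the $\Delta_g$ sum to $-1$, so
$N_e\le-1=\psi_2(1)$. Otherwise $h\ge3$, because $h$ is odd, and
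$N_e\le0\le\psi_2(h)$.

Suppose that $s_e\ge3$. Then $J$ and all the trees $J_g$ have at least two
edges in $C_e$, so $N_e=0$.
\end{proof}

\subsection{Analysis of the Cost}

\begin{lemma}\label{lem:bonus}
If $u=x$ satisfies \eqref{eq:cut}, then $J$ satisfies \eqref{eq:goodtree}
with $p(t)=(1+t)^2/4$.
\end{lemma}
\begin{proof}
Since $x(C_e)=2-t_e$, the definition of $a$ gives
\[
 a(J)-a(x)=(1+\gamma)\big(c(J)-c(x)\big)
 +\sum_{e\in B}b_e\,\frac{(1+t_e)(s_e-2+t_e)}{4}.
\]
By assumption, the left side is at most
$\eps\,c(x)+\frac12\sum_{e\in B}b_e\psi_{s_e}(2-t_e)$. We rearrange and
subtract $b(B_J)$ from both sides to get
\[
 (1+\gamma)c(J)-b(B_J)\le(1+\gamma+\eps)\,c(x)
 -\sum_{e\in B}b_e\,\kappa_{s_e}(t_e),
\]
where, for $0\le t\le1$,
\begin{align*}
 \kappa_1(t)&=\frac{(1+t)(t-1)}{4}-\frac{1-t}{2}+1=\frac{(1+t)^2}{4},\\
 \kappa_2(t)&=\frac{(1+t)\,t}{4}+\frac{1+t}{4}=\frac{(1+t)^2}{4},\\
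 \kappa_s(t)&=\frac{(1+t)(s-2+t)}{4}\ge\frac{(1+t)^2}{4}
   \qquad\text{for }s\ge3 .
\end{align*}
The lemma follows, because $b_e\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:roundorcut}]
The algorithm runs in polynomial time by Lemmas~\ref{lem:correction}
and~\ref{lem:time} and Fact~\ref{fact:join}. If $u=x$ violates
\eqref{eq:cut}, then Lemma~\ref{lem:valid} shows that we have outcome (ii).

Otherwise, by Lemma~\ref{lem:bonus}, the tree $J$ satisfies
\eqref{eq:goodtree} with $p(t)=(1+t)^2/4$. For this $p$,
\[ t\,(1-2p(t))=\frac{t-2t^2-t^3}{2}. \]
This function is concave on $[0,1]$, and its derivative vanishes at
$t=(\sqrt7-2)/3$. Its maximum on $[0,1]$ is therefore
$(7\sqrt7-17)/27<0.0564$. Since $0.0564\,\beta<0.0275<\gamma$,
Lemma~\ref{lem:ratio} applies. The completion of $J$ costs at most
$1.514\cdot c(x)$, which is outcome (i).
\end{proof}

\section{Conclusions}

For arbitrary $T$, the minimum-cost connected $T$-join problem has a
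$1.514$-approximation algorithm, and the integrality ratio of (L.P.1) is at
most $\frac{26}{17}$. The first bound uses the inequalities \eqref{eq:cut}
in addition to (L.P.1), so it is not a bound on the integrality ratio.

Neither result reaches $\frac32$, which is the known lower bound on the
integrality ratio \cite{AKS,CFG}. With $\gamma=\eps=0$,
Lemma~\ref{lem:ratio} would give $\frac32$ for a tree satisfying
\eqref{eq:goodtree} with $p\equiv\frac12$. Our function $(1+t)^2/4$ falls
short of $\frac12$ exactly when $t<\sqrt2-1$. Thus the remaining loss in our
analysis comes from the cuts whose $x$-value lies strictly between
$3-\sqrt2$ and $2$.

\appendix
\section{Appendix: Analysis of the Ellipsoid Phase}\label{sec:ellipsoid}

We use the central-cut ellipsoid method \cite[Theorem~3.2.1]{GLS} in the
following form. Let $K\subseteq\mathbb R^m$ be a closed convex set inside the
ball of radius $r$ about the origin, and let $\nu>0$. Suppose that an oracle,
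given a rational point $x$, either accepts it or returns a nonzero vector $d$
with $d(u)\ge d(x)$ for all $u\in K$. Then, in oracle time polynomial in $m$
and the encoding lengths of $r$ and $\nu$, the method finds either an
accepted point or an ellipsoid of volume at most $\nu$ that contains $K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge3$ and $c\ne0$, since the problem is trivial
otherwise. Put
\[ \xi:=\frac{1}{1000\,c(E)},\qquad r:=2m,\qquad \nu:=\frac{\xi^m}{2}. \]
We run the ellipsoid method with the following oracle, which never accepts.
If the query $x$ violates a constraint of (L.P.1), the oracle returns the
coefficient vector of that constraint. Otherwise, it applies
Lemma~\ref{lem:roundorcut} to $x$. In outcome (ii), it returns $d$. In
outcome (i), it records the connected $T$-join and returns $-c$. We stop when
the method terminates or reaches its polynomial time bound, and we output the
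cheapest recorded solution.

Suppose, for a contradiction, that no solution of cost at most
$1.514\cdot\OPT$ is recorded. Let $H$ be an optimal solution that is a
spanning tree, and consider the box
\[ K:=\{\chi(H)+v: v\in[0,\xi]^E\}. \]
It has volume $\xi^m$ and lies in the ball of radius $r$. We claim that every
answer given by the oracle is valid for $K$.

The constraints of (L.P.1) and the inequalities from outcome (ii) hold for
$\chi(H)$ and have nonnegative coefficients. So they hold on all of $K$, and
the query point violates the one that is returned.

In outcome (i), the recorded solution costs more than $\frac{757}{500}\OPT$.
The costs are integers, so it costs at least
$\frac{757}{500}\OPT+\frac1{500}$. It also costs at most
$\frac{757}{500}c(x)$. Hence, for every $u\in K$,
\[ c(x)\ \ge\ \OPT+\frac1{757}\ >\ \OPT+\frac1{1000}\ \ge\ c(u), \]
and the answer $-c$ is valid too. This proves the claim.

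No point is accepted, so the method finds, within its time bound, an
ellipsoid of volume at most $\xi^m/2$ that contains $K$. This is impossible.
Therefore a solution of cost at most $1.514\cdot\OPT$ is recorded.
\end{proof}

\end{document}
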